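# Polar cylinders in smooth Fano threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every rational smooth Fano threefold of Picard rank at least 2 contains an $H$-polar cylinder for every ample divisor $H$. This determines which affine cones over Fano threefolds of Picard rank at least 2 admit a $\mathbb G_\mathrm a$-action.

## 1. Introduction

All varieties in this paper are complex. Recall that a *cylinder* in a variety $X$ is an open subset $U\cong Z\times\mathbb A^1$, where $Z$ is an affine variety. If $X$ is projective and $H$ is an ample $\mathbb Q$-divisor, then $U$ is called *$H$-polar* if $X\setminus U$ is the support of an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}H$. For normal $X$ and Cartier $H$, such a cylinder exists if and only if the cone
$$V(X,H)=\operatorname{Spec}\bigoplus_{n\ge0}H^0(X,\mathscr O_X(nH))$$
has a nontrivial $\mathbb G_\mathrm a$-action, see [KPZ13] and [CPPZ, Theorem 1.15].

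For surfaces the polarization matters. Every smooth del Pezzo surface contains a cylinder, but it contains an anticanonical polar cylinder only if its degree is at least 4, see [CPW] and [CPPZ, §2]. Cheltsov, Park, Prokhorov, and Zaidenberg asked for a smooth Fano threefold which contains a cylinder but no anticanonical polar cylinder [CPPZ, Problem 1.30]. They also conjectured that a Fano variety with an anticanonical polar cylinder has a polar cylinder for every ample divisor [CPPZ, Conjecture 1.34].

Here we settle both questions for smooth threefolds. Cylinders in Fano threefolds of Picard rank 1 were constructed in [KPZ11], [KPZ14], and [Vi]. The closest earlier work is [AFYM]. It gives cylinders in general members of at least 87 of the 105 families, together with criteria for these cylinders to be anticanonically polar. We treat all threefolds of higher Picard rank and all polarizations.

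We number the families as in [MM81] and [IP, Chapter 12], and write 4-13 for the family added in the erratum to [MM81].

**Theorem 1.1.** *Let $X$ be a smooth Fano threefold with $\rho(X)\ge2$. The following conditions are equivalent:*

1. *$X$ is rational;*
2. *$X$ contains a cylinder;*
3. *$X$ contains an $H$-polar cylinder for every ample $\mathbb Q$-divisor $H$;*
4. *$X$ belongs to none of the families 2-1, 2-2, 2-3, 2-5, 2-6, 2-8, 2-11, 3-1.*

*In particular, for any ample divisor $H$ the cone $V(X,H)$ has a nontrivial $\mathbb G_\mathrm a$-action if and only if $X$ is rational.*

If $\rho(X)=1$, every cylinder is polar for every ample divisor. So we obtain the following.

**Corollary 1.2.** *If a smooth Fano threefold contains a cylinder, then it contains an $H$-polar cylinder for every ample $\mathbb Q$-divisor $H$. Thus the threefold asked for in [CPPZ, Problem 1.30] does not exist, and [CPPZ, Conjecture 1.34] holds for all smooth Fano threefolds.*

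The new part of Theorem 1.1 is the implication (4) $\Rightarrow$ (3). In Section 2 we reduce it to thirty families. In Section 3 we construct cylinders that avoid a prescribed surface, and in Sections 4 and 5 we apply these constructions to the thirty families.

## 2. Polarizations

Let $U$ be a cylinder in a smooth projective variety $X$. We say that a divisor class is a *boundary class* of $U$ if it contains an effective divisor disjoint from $U$. We say that $U$ is *universal* if it is $H$-polar for every ample $\mathbb Q$-divisor $H$.

**Lemma 2.1.** *If every ample class in $\operatorname{Pic}(X)\otimes\mathbb Q$ is a nonnegative rational combination of boundary classes of $U$, then $U$ is universal.*

*Proof.* Since $U$ is affine, its complement is the support of a reduced divisor $\Delta$. If $H$ is ample, so is $H-\varepsilon\Delta$ for small rational $\varepsilon>0$. Hence $H-\varepsilon\Delta\sim_{\mathbb Q}D'$, where $D'$ is effective and supported in $\Delta$. The support of $D'+\varepsilon\Delta\sim_{\mathbb Q}H$ is exactly $X\setminus U$. $\square$

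Varieties with many automorphisms are covered by the following standard argument.

**Lemma 2.2.** *A smooth Fano variety $X$ with infinite automorphism group contains an $H$-polar cylinder for every ample $\mathbb Q$-divisor $H$.*

*Proof.* The group $\operatorname{Aut}(X)$ is linear algebraic, so it contains a subgroup $G$ isomorphic to $\mathbb G_\mathrm a$ or $\mathbb G_\mathrm m$. Replacing $H$ by a multiple, we may assume that it is very ample and $G$-linearized. For a nonzero section $s$ of $\mathscr O_X(H)$ put $X_s=\{s\ne0\}$. A principal open subset of $X_s$ is the complement of a divisor in $|nH|$ for some $n>0$. So it is enough to find $s$ such that $X_s$ has a principal open subset which is a cylinder.

If $G\cong\mathbb G_\mathrm a$, take $s$ to be invariant. The action on $X_s$ is given by a nonzero locally nilpotent derivation $\partial$. Choose a function $f$ with $\partial f\neq0$ and $\partial^2f=0$. Then $\{\partial f\ne0\}$ is a cylinder by the slice theorem.

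If $G\cong\mathbb G_\mathrm m$, take $s$ to be an eigenvector of the smallest weight. Then $X_s$ is a closed invariant subvariety of an affine space whose coordinates have nonnegative weights, so it retracts onto its fixed locus $Z$. By the theorem of Białynicki-Birula [BB], the retraction $X_s\to Z$ is a Zariski locally trivial fibration with fiber $\mathbb A^r$. Here $r>0$, since the action is nontrivial. The preimage of a sufficiently small principal open subset of $Z$ is the required cylinder. $\square$

We combine this with the following result.

**Theorem 2.3** ([CPS, Theorem 1.2]). *Let $X$ be a smooth Fano threefold. The group $\operatorname{Aut}(X)$ is infinite if $\rho(X)\ge5$, or if $X$ belongs to one of the families 2-26, …, 2-36, 3-9, 3-13, …, 3-31, 4-2, …, 4-12.*

There are 88 families with $\rho\ge2$. Theorem 2.3 covers fifty of them, and eight are excluded in Theorem 1.1(4). The remaining thirty are:

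- 2-4, 2-7, 2-9, 2-10, and 2-12, …, 2-25;
- 3-2, …, 3-8, 3-10, 3-11, and 3-12;
- 4-1 and 4-13.

We will show that every member of these families contains a universal cylinder.

## 3. Complements of surfaces

To apply Lemma 2.1 we need cylinders whose complements contain given divisors. We start in the plane.

**Lemma 3.1.** *For any nonzero quadratic form $q$ in three variables there is a linear form $\ell$ such that $B_q=\mathbb P^2\setminus\{q\ell=0\}$ is a cylinder.*

*Proof.* If the conic $\{q=0\}$ is smooth, let $\ell$ define a tangent line. Then $B_q$ is the complement of a parabola in $\mathbb A^2$, so $B_q\cong\mathbb G_\mathrm m\times\mathbb A^1$. Otherwise let $\ell$ be a factor of $q$. Then $B_q$ is $\mathbb G_\mathrm m\times\mathbb A^1$ or $\mathbb A^2$. $\square$

Whenever we use $B_q$, we denote by $\ell$ the linear form from this lemma and normalize homogeneous coordinates by $\ell=1$. Note that $B_q\times\mathbb G_\mathrm m$ is also a cylinder.

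Let $Q\subset\mathbb P^4$ be a smooth quadric, and let $V_4\subset\mathbb P^5$ and $V_5\subset\mathbb P^6$ be smooth del Pezzo threefolds of degree 4 and 5. The projections in the next proof were used to construct cylinders in [KPZ11] and [KPZ14], and case (i) essentially appears in [KPZ14]. We need the statement for an arbitrary, possibly reducible or non-reduced, surface of each type.

**Proposition 3.2.** *The complement $Y\setminus S$ contains a cylinder in each of the following cases:*

(i) *$Y=\mathbb P^3$ and $S$ is a singular cubic surface;*

(ii) *$Y=Q$ and $S$ is any member of $|\mathscr O_Q(2)|$;*

(iii) *$Y=V_4$ or $Y=V_5$, and $S$ is any hyperplane section.*

*Proof.* (i) Put a singular point of $S$ at $(1:0:0:0)$. The equation of $S$ becomes
$$G=x_0\,q(x_1,x_2,x_3)+c(x_1,x_2,x_3).$$
If $q=0$, the subset $\{x_1c\ne0\}$ is a cylinder with fiber coordinate $x_0/x_1$. If $q\neq0$, the map $x\mapsto(x_1,x_2,x_3,G)$ identifies $\{q\ell G\ne0\}$ with $B_q\times\mathbb G_\mathrm m$.

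In cases (ii) and (iii) a general member of the linear system $|S|$ is a smooth del Pezzo surface of degree 4 or 5, so it contains a line. Containing a line is a closed condition. Hence $S$ contains a line $\Lambda$.

(ii) Choose coordinates $x_0,x_1,y_0,y_1,y_2$ such that $\Lambda=\{y=0\}$. The equations of $Q$, and of $S$ in $Q$, have the form
$$x_0a_0+x_1a_1+a=0,\qquad G=x_0b_0+x_1b_1+b=0,\tag{3.1}$$
where $a_i,b_i$ are linear and $a,b$ are quadratic forms in $y$. Put $\delta=a_0b_1-a_1b_0$.

If $\delta\ne0$, then on the subset $\{\delta\ell G\ne0\}\subset Q$ the coordinates $x_0,x_1$ are recovered from $y$ and the value of $G$ by Cramer's rule. So this subset is isomorphic to $B_\delta\times\mathbb G_\mathrm m$.

Assume $\delta=0$. The forms $a_0,a_1$ are linearly independent, because $Q$ is smooth along $\Lambda$. Therefore $(b_0,b_1)$ is a constant multiple of $(a_0,a_1)$. Subtracting a multiple of the equation of $Q$, we may assume $G=b(y)$. Then $\{a_1b\ne0\}\subset Q$ is a cylinder with fiber coordinate $x_0/a_1$.

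(iii) The threefold $V_4$ is given by two equations of the form (3.1), now with $y=(y_0,\dots,y_3)$. Since $V_4$ is smooth along $\Lambda$, the forms $a_0,a_1$ are independent and $(b_0,b_1)$ is not a constant multiple of $(a_0,a_1)$. Hence $\delta\ne0$, and the projection from $\Lambda$ identifies $\{\delta\ne0\}\subset V_4$ with $\mathbb P^3\setminus\{\delta=0\}$. The surface $S$ contains $\Lambda$, so it is given by a linear form $h(y)$. We conclude by applying (i) to the cubic $\{h\delta=0\}$.

For $V_5$ we use the Sarkisov link defined by the projection from $\Lambda$, see [IP, §3.4]. It identifies the blowup of $V_5$ along $\Lambda$ with the blowup of $Q$ along a twisted cubic. The exceptional divisor over $\Lambda$ maps onto the hyperplane section $T\subset Q$ containing this cubic. Thus $Q\setminus T$ is an open subset of $V_5$. The surface $S$ corresponds to a hyperplane section $T'\subset Q$, and we conclude by applying (ii) to $T+T'$. $\square$

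We will also need a statement about families of affine quadrics.

**Lemma 3.3.** *Let $W\subset\mathbb A^3\times\mathbb A^1$ be an integral hypersurface that dominates $\mathbb A^1$. Assume that its equation $f(x,y,z,t)$ has degree at most $2$ in $x,y,z$. Then $W$ contains a cylinder.*

*Proof.* Consider the generic fiber $W_K$, where $K=\mathbb C(t)$. By Tsen's theorem the quadratic part of $f$ has a nontrivial zero over $K$. So after a $K$-linear change of coordinates
$$f=x\,g(y,z)+h(y,z),\qquad\deg g\le1.$$
If $g=0$, then $W_K\cong\{h=0\}\times\mathbb A^1$. Otherwise the subset $\{g\ne0\}\subset W_K$ is isomorphic to $\mathbb A^2_K\setminus\{g=0\}$, which is $\mathbb A^2_K$ or $\mathbb G_{\mathrm m,K}\times\mathbb A^1$. In both cases we get a cylinder over $K$. It spreads out to a cylinder in $W$ over a dense open subset of $\mathbb A^1$. $\square$

## 4. Blowups

In this section $\pi\colon X\to Y$ is a birational morphism onto one of the threefolds $\mathbb P^3$, $Q$, $V_4$, $V_5$, and $L$ is the pullback of the hyperplane class.

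Sixteen of our families of Picard rank 2 consist of blowups of a smooth curve $C\subset Y$. Let $E$ be the exceptional divisor. By the classification [MM81], [MM83], the second extremal contraction of $X$ is given by the linear system $|kL-E|$, with $k$ as in the following table.

| $Y$ | $k$ | Family, with (degree, genus) of $C$ |
|---|---|---|
| $\mathbb P^3$ | 3 | 2-4 (9, 10); 2-9 (7, 5); 2-12 (6, 3); 2-15 (6, 4) |
| $\mathbb P^3$ | 2 | 2-25 (4, 1) |
| $Q$ | 2 | 2-7 (8, 5); 2-13 (6, 2); 2-17 (5, 1); 2-21 (4, 0); 2-23 (4, 1) |
| $V_4$ | 1 | 2-10 (4, 1); 2-16 (2, 0); 2-19 (1, 0) |
| $V_5$ | 1 | 2-14 (5, 1); 2-20 (3, 0); 2-22 (2, 0) |

**Proposition 4.1.** *Every member of the families in the table contains a universal cylinder.*

*Proof.* The nef cone of $X$ is generated by $L$ and $kL-E$, and $C$ lies in a pencil of surfaces from $|\mathscr O_Y(k)|$.

We claim that $Y\setminus S$ contains a cylinder $U$ for some member $S$ of this pencil. In the first row of the table the pencil meets the discriminant hypersurface, so we take $S$ to be singular and use Proposition 3.2(i). In the second row we apply Proposition 3.2(i) to the union of any $S$ with a plane. In the other rows Proposition 3.2(ii) or (iii) applies to any $S$.

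Since $C\subset S$, we may view $U$ as a cylinder in $X$. The effective divisors $\pi^*S\sim kL$ and $\pi^*S-E\sim kL-E$ are disjoint from $U$, so Lemma 2.1 applies. $\square$

Next we consider blowups with two centers.

**Proposition 4.2.** *Every member of the families 3-6, 3-10, 3-11, and 3-12 contains a universal cylinder.*

*Proof.* In the families 3-6 and 3-12 the threefold $X$ is the blowup of $\mathbb P^3$ along a line $C_1$ and a disjoint curve $C_2$, which is an elliptic quartic or a twisted cubic, respectively. Put $k=2$ in these cases. In the family 3-10 it is the blowup of $Q$ along two disjoint conics $C_1$ and $C_2$, and we put $k=1$. Let $E_1,E_2$ be the exceptional divisors.

Choose $S_1\in|\mathscr O_Y(1)|$ containing $C_1$ and $S_2\in|\mathscr O_Y(k)|$ containing $C_2$. By Proposition 3.2 there is a cylinder $U\subset Y\setminus(S_1\cup S_2)$. As a cylinder in $X$ it has boundary classes $L$, $L-E_1$, and $kL-E_2$.

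There is a line on $Y$ which meets $C_1$, and meets $C_2$ in at least $k$ points. Indeed, if $Y=\mathbb P^3$, join two points of $C_2$ lying in a general plane through $C_1$. If $Y=Q$, join a point $p\in C_1$ to a point of $C_2$ in the tangent hyperplane to $Q$ at $p$.

Let $H=aL-b_1E_1-b_2E_2$ be ample. The fibers of $E_i\to C_i$ give $b_i>0$, and the strict transform of the above line gives $a>b_1+kb_2$. Since
$$H=(a-b_1-kb_2)L+b_1(L-E_1)+b_2(kL-E_2),$$
Lemma 2.1 applies.

For the family 3-11, let $V_7$ be the blowup of a point $p\in\mathbb P^3$, with exceptional plane $E_0$. Then $X$ is the blowup of $V_7$ along a smooth complete intersection $C$ of two members of $|2L-E_0|$. Let $E$ be the second exceptional divisor, and keep the notation $E_0$ for the pullback of the first.

Let $S_2\subset\mathbb P^3$ be the quadric corresponding to one of these two members, and let $S_1$ be a plane through $p$. Proposition 3.2(i) gives a cylinder in $\mathbb P^3\setminus(S_1\cup S_2)$. In $X$ it has boundary classes $L$, $L-E_0$, and $2L-E_0-E$.

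Let $H=aL-bE_0-cE$ be ample, so that $c>0$. The curve $C$ meets $E_0$ in one point, and a line in $E_0$ through this point gives $b>c$. A fiber of the projection $V_7\to\mathbb P^2$ that meets $C$ gives $a>b+c$. Since
$$H=(a-b-c)L+(b-c)(L-E_0)+c(2L-E_0-E),$$
Lemma 2.1 applies again. $\square$

## 5. Fibrations

Ten families remain. Their descriptions below are taken from [MM81]. The first three are birational to quadric surface bundles over $\mathbb P^1$.

**Proposition 5.1.** *Every member of the families 2-18, 3-2, and 3-4 contains a universal cylinder.*

*Proof.* A threefold $Y$ in the family 2-18 is a double cover of $\mathbb P^1\times\mathbb P^2$ branched in a divisor of bidegree $(2,2)$. Its nef cone is generated by the pullbacks $F$ and $L$ of the hyperplane classes of the factors. Remove from $Y$ the preimages of a point of $\mathbb P^1$ and of an arbitrary line $\Lambda\subset\mathbb P^2$. What remains is a hypersurface $z^2=f(x,y,t)$, where $f$ has degree at most 2 in $x,y$. By Lemma 3.3 it contains a cylinder $U$, which is universal by Lemma 2.1.

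A threefold $X$ in the family 3-4 is the blowup of such a $Y$ along a smooth fiber of $Y\to\mathbb P^2$, say over a point $o$. Blowups commute with flat base change, so $X$ is a finite double cover of $\mathbb P^1\times\mathbb F_1$. Both varieties have Picard rank 3. Hence the nef cone of $X$ is generated by $F$, $L$, and $L-E$, where $E$ is the exceptional divisor. If we choose $\Lambda$ through $o$, these three classes are boundary classes of $U$.

For the family 3-2 consider the $\mathbb P^2$-bundle $\mathbb P(\mathscr O\oplus\mathscr O(-1,-1)^{\oplus2})$ over $\mathbb P^1\times\mathbb P^1$, with tautological class $L$. It has homogeneous coordinates $s_0,s_1$ of class $F_1$, $t_0,t_1$ of class $F_2$, $w$ of class $L$, and $x,y$ of class $L+F_1+F_2$. The threefold $X$ is a divisor of class $2L+2F_1+3F_2$. Its equation is
$$w^2f_{2,3}+w(xg_{1,2}+yh_{1,2})+x^2\alpha_{0,1}+xy\beta_{0,1}+y^2\gamma_{0,1}=0,$$
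where the subscripts are bidegrees in $s$ and $t$.

In the chart $w=s_0=t_0=1$ this equation has degree at most 2 in $s_1,x,y$. So Lemma 3.3 gives a cylinder with boundary classes $L$, $F_1$, $F_2$.

The surface $X\cap\{w=0\}$ is a product $\mathbb P^1_s\times R$, where $R\subset\mathbb P^1_{(x:y)}\times\mathbb P^1_t$ is given by an equation of bidegree $(2,1)$. Consider a conic of the fibration $X\to\mathbb P^1\times\mathbb P^1$, a curve $\mathbb P^1_s\times\{\mathrm{pt}\}$, and a curve $\{\mathrm{pt}\}\times R$. The degrees of $(L,F_1,F_2)$ on them are
$$(2,0,0),\qquad(-1,1,0),\qquad(-1,0,2).$$
Thus $L,F_1,F_2$ form a basis of $\operatorname{Pic}(X)\otimes\mathbb Q$, and an ample class $aL+b_1F_1+b_2F_2$ satisfies $a>0$, $b_1>a$, and $2b_2>a$. We conclude by Lemma 2.1. $\square$

Now we turn to divisors in products.

**Proposition 5.2.** *Every member of the families 2-24, 3-3, 3-8, and 4-1 contains a universal cylinder.*

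*Proof.* The families 2-24, 3-3, and 4-1 consist of smooth divisors of multidegree $(1,2)$ in $\mathbb P^2\times\mathbb P^2$, $(1,1,2)$ in $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$, and $(1,1,1,1)$ in $(\mathbb P^1)^4$, respectively.

In these cases $\operatorname{Pic}(X)$ is generated by the hyperplane classes of the factors, and every projection that forgets one factor contracts a curve on $X$. For a factor $\mathbb P^2$ this holds by dimension. For a factor $\mathbb P^1$ with coordinates $(t_0:t_1)$, write the equation as $t_1A+t_0A'=0$. Then $A$ and $A'$ are sections of an ample line bundle on a threefold, so they have a common zero. Therefore every ample class is a positive combination of the hyperplane classes, and it is enough to find a cylinder for which these are boundary classes.

*Family 2-24.* The equation is
$$y_0q_0(x)+y_1q_1(x)+y_2q_2(x)=0\tag{5.1}$$
with quadratic forms $q_i$, and we may assume $q_2\ne0$. The subset $U=\{x_0y_0q_2\ne0\}$ is a cylinder with fiber coordinate $y_1/y_0$, and it has the required boundary classes.

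*Family 3-3.* In general affine coordinates $s,t$ on the two projective lines the equation is
$$tA+A'=0,\qquad A=s\,q(x)+q'(x),\qquad q\ne0,$$
where $A'$ does not involve $t$. Consider the subset where $s$ and $t$ are finite and $q\ell A\ne0$. The map $(s,t,x)\mapsto(x,A)$ identifies it with $B_q\times\mathbb G_\mathrm m$, so it is a cylinder of the required kind.

*Family 4-1.* In affine coordinates $t_1,\dots,t_4$ the equation is
$$t_4A+A'=0,\qquad A=t_3\,q(t_1,t_2)+q'(t_1,t_2),$$
where $A'$ does not involve $t_4$. Choose the points at infinity on the last two factors so that the form of bidegree $(1,1)$ corresponding to $q$ is nonzero. Then choose them on the first two factors so that this form vanishes at $(\infty,\infty)$. Now $q$ is a nonzero polynomial of degree at most 1, so $B=\mathbb A^2\setminus\{q=0\}$ is a cylinder. The subset of $X\cap\mathbb A^4$ where $qA\ne0$ is isomorphic to $B\times\mathbb G_\mathrm m$, as required.

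*Family 3-8.* Here $X\subset\mathbb F_1\times\mathbb P^2$ is given by (5.1), where $\mathbb F_1$ is the blowup of the $y$-plane at $o=(0:0:1)$. We have $q_2\ne0$, since $X$ is irreducible. Let $L_x,L_y$ be the hyperplane classes, and let $E$ be the preimage of the exceptional curve $e\subset\mathbb F_1$. The line $\{y_0=0\}$ passes through $o$, so the cylinder $U=\{x_0y_0q_2\ne0\}$ has boundary classes $L_x$, $L_y$, and $L_y-E$.

Choose a point $x$ with $q_2(x)=0$. Then $X$ contains $e\times\{x\}$ and $f\times\{x\}$, where $f$ is the strict transform of some line through $o$. The degrees of $(L_x,L_y,L_y-E)$ on a conic of the fibration $X\to\mathbb F_1$, on $f\times\{x\}$, and on $e\times\{x\}$ are
$$(2,0,0),\qquad(0,1,0),\qquad(0,0,1).$$
Since $\rho(X)=3$, every ample class is a positive combination of these three classes, and Lemma 2.1 applies. $\square$

The last three families are blowups of homogeneous threefolds.

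**Proposition 5.3.** *Every member of the families 3-5, 3-7, and 4-13 contains a universal cylinder.*

*Proof.* In each case $X$ is the blowup of a smooth curve $C$ with exceptional divisor $E$. An ample class is a pullback minus $cE$, with $c>0$.

*Family 3-5.* The curve $C\subset\mathbb P^1\times\mathbb P^2$ has degree 5 over $\mathbb P^1$ and projects isomorphically onto a conic $\{q=0\}\subset\mathbb P^2$. Let $F$ and $L$ be the hyperplane classes of the factors. The cylinder $\mathbb A^1\times B_q$ has boundary classes $F$, $L$, and $2L-E$.

Let $H=aF+bL-cE$ be ample. A general curve $\mathbb P^1\times\{\mathrm{pt}\}$ gives $a>0$. A line through two points of $C$ in a general plane $\{\mathrm{pt}\}\times\mathbb P^2$ gives $b>2c$. Thus
$$H=aF+(b-2c)L+c(2L-E)$$
is a positive combination of boundary classes.

*Family 4-13.* The curve $C\subset(\mathbb P^1)^3$ has tridegree $(1,1,3)$. Its projection to the first two factors is a curve $\Gamma$ of bidegree $(1,1)$. Let $F_i$ be the hyperplane classes. The cylinder $(\mathbb A^2\setminus\Gamma)\times\mathbb A^1$ has boundary classes $F_1,F_2,F_3$, and $F_1+F_2-E$.

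If $H=\sum a_iF_i-cE$ is ample, a line of the $i$-th ruling that meets $C$ gives $a_i>c$. So all coefficients in
$$H=(a_1-c)F_1+(a_2-c)F_2+a_3F_3+c(F_1+F_2-E)$$
are positive.

*Family 3-7.* The curve $C$ is an intersection of two divisors of bidegree $(1,1)$ on the flag variety $W=\{\sum x_iy_i=0\}\subset\mathbb P^2\times\mathbb P^2$. Let $G=\sum m_i(x)y_i$ be the equation of one of them. The vector $(m_0,m_1,m_2)$ is not proportional to $(x_0,x_1,x_2)$, so after renumbering $\delta=x_1m_2-x_2m_1\ne0$.

Normalize $y_0=1$. By Cramer's rule the map $(x,y)\mapsto(x,G)$ identifies $\{y_0\delta\ell G\ne0\}\subset W$ with $B_\delta\times\mathbb G_\mathrm m$. In $X$ this cylinder has boundary classes $L_x$, $L_y$, and $L_x+L_y-E$.

If $H=aL_x+bL_y-cE$ is ample, the fibers of the two projections $W\to\mathbb P^2$ that meet $C$ give $a>c$ and $b>c$. So all coefficients in
$$H=(a-c)L_x+(b-c)L_y+c(L_x+L_y-E)$$
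are positive.

In all three cases the cylinder is universal by Lemma 2.1. $\square$

*Proof of Theorem 1.1.* The implication (4) $\Rightarrow$ (3) follows from Lemma 2.2, Theorem 2.3, and Propositions 4.1, 4.2, 5.1, 5.2, and 5.3. The implication (3) $\Rightarrow$ (2) is trivial. If $Z\times\mathbb A^1$ is open in $X$, the surface $Z$ is rationally connected, hence rational. This gives (2) $\Rightarrow$ (1).

The implication (1) $\Rightarrow$ (4) is known:

- The members of 2-1, 2-3, 2-5, and 2-11 are blowups of smooth del Pezzo threefolds of degree 1, 2, 3, and 3, respectively. These are irrational by [Gr], [Vo], and [CG].
- The members of 2-2, 2-6, and 2-8 are standard conic bundles over $\mathbb P^2$ with discriminant of degree 8, 6, and 6. They are irrational by [Be].
- The members of 3-1 are standard conic bundles over $\mathbb P^1\times\mathbb P^1$ with discriminant of bidegree $(4,4)$. They are irrational by [Sh].

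The last assertion of the theorem follows from the criterion recalled in the introduction. $\square$

## 6. Concluding remarks

We first record what Theorem 1.1 says about automorphisms of cones.

**Corollary 6.1.** *Let $X\subset\mathbb P^N$ be a projectively normal smooth Fano threefold with $\rho(X)\ge2$, and let $V\subset\mathbb A^{N+1}$ be its affine cone. If $X$ is rational, then $\operatorname{Aut}(V)$ is infinite-dimensional. Otherwise $\operatorname{Aut}(V)$ is a finite extension of $\mathbb G_\mathrm m$.*

*Proof.* If $X$ is rational, then $V$ has a nonzero locally nilpotent derivation $\partial$. The automorphisms $\exp(f\partial)$ with $f\in\ker\partial$ form an infinite-dimensional group.

If $X$ is irrational, then $V$ has no nontrivial $\mathbb G_\mathrm a$-action, and $\operatorname{Aut}(X)$ is finite by Lemma 2.2. Under these two assumptions $\operatorname{Aut}(V)$ is a finite extension of $\mathbb G_\mathrm m$ by [CPPZ, Theorem 1.20]. $\square$

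**Remark 6.2.** Let $X$ be the blowup of $\mathbb P^3$ along a smooth intersection of two cubics. The existence of an anticanonical polar cylinder in $X$ was left open in the discussion of [CPPZ, Example 3.15]. The affine lines of such a cylinder cannot lie in the fibers of the cubic surface fibration $X\to\mathbb P^1$. Otherwise a general fiber would contain an anticanonical polar cylinder, contrary to [CPW]. The cylinder of Proposition 4.1 comes instead from a singular point of a single fiber, and its general line maps nontrivially to $\mathbb P^1$.

Our arguments do not decide which Fano threefolds of Picard rank 1 contain a cylinder. In particular, they say nothing about the rational threefolds of genus 7, for which we refer to [CPPZ, §3].
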